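\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bM{\mathbb{M}}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\Tr{\mathrm{Tr}\,}
\def\tr{\mathrm{tr}}
\def\hs{\mathrm{hs}}
\def\eps{\varepsilon}
\def\ffi{\varphi}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\allowdisplaybreaks

\centerline{\LARGE Comparison of quantum $f$-divergences}
\medskip
\centerline{\LARGE in von Neumann algebras}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all convex functions $f$ for which the standard $f$-divergence, defined by the
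relative modular operator, is comparable with the hockey stick $f$-divergence, defined by
optimal tests. The latter is at most the former on every von Neumann algebra if and only if
$t^2f''(t)$ is convex, and it is at least the former if and only if $t^2f''(t)$ is concave.
When the convexity or concavity is strict, equality of finite values holds exactly for
commuting functionals, with no domination assumption. Frenkel's formula for Araki's relative
entropy is the affine case, and the Powers--St\o rmer inequality of Audenaert et al.\ and Ogata
is a further consequence. We also compare the standard and the maximal $f$-divergences for
functions that are not operator convex, and we order the three corresponding R\'enyi
divergences for every order $\alpha$.
\end{abstract}

\section{Introduction}

A convex function $f$ on $(0,+\infty)$ gives one classical $f$-divergence but several quantum
ones. Let $\rho=\sum_ip_iP_i$ and $\sigma=\sum_jq_jQ_j$ be spectral decompositions of positive
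definite matrices, and assume for the moment that $f$ is smooth with $f(1)=f'(1)=0$. We are
concerned with
\begin{align}
S_f(\rho\|\sigma)&:=\sum_{i,j}q_jf(p_i/q_j)\,\Tr P_iQ_j, \label{F-1.1}\\
\widehat S_f(\rho\|\sigma)&:=\Tr\sigma f(\sigma^{-1/2}\rho\sigma^{-1/2}), \label{F-1.2}\\
H_f(\rho\|\sigma)&:=\int_0^1\Tr(\rho-t\sigma)_-\,f''(t)\,dt
+\int_1^\infty\Tr(\rho-t\sigma)_+\,f''(t)\,dt. \label{F-1.3}
\end{align}
The first is Petz's \emph{standard $f$-divergence} \cite{Pe}, which is the classical
$f$-divergence of the Nussbaum--Szko\l a distributions \cite{NS}. The second is the
\emph{maximal $f$-divergence} \cite{Ma}. Hiai \cite{Hi1,Hi2} developed both in general von
Neumann algebras and proved that $S_f\le\widehat S_f$ for operator convex $f$. He pointed out in
\cite[Section 8]{Hi2} that, in this generality, the comparison problem was unfinished even for
R\'enyi divergences. The third is the \emph{hockey stick $f$-divergence} of Hirche and
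Tomamichel \cite{HT}, extended to von Neumann algebras in \cite{HMT,CFLS}. It is built from the
error probabilities of optimal tests, and it is monotone under positive maps for every convex
$f$. To compare $H_f$ with $S_f$ is thus to compare hypothesis testing on a single copy with the
spectrum of the relative modular operator.

Such comparisons are known for particular functions. Frenkel \cite{Fr} discovered that
$H_f=S_f$ on matrices for $f(t)=t\log t$, and this identity was proved for all von Neumann
algebras in \cite{CFLS}; see also \cite{HMT} and the references there. For powers $t^\alpha$,
inequalities on matrices were derived from trace formulas in \cite{BHT,LHC}, and the
regularized divergences were identified in \cite{HT,HMT}. Partial results on when different
$f$-divergences coincide are given in \cite{HMT}. We know of no earlier criterion for a general
$f$, even for matrices.

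Our main result (Theorem \ref{T-4.4}) is such a criterion:
\begin{equation}\label{F-1.4}
\begin{aligned}
H_f\le S_f\ \mbox{ on all von Neumann algebras}&\iff t^2f''(t)\ \mbox{is convex},\\
S_f\le H_f\ \mbox{ on all von Neumann algebras}&\iff t^2f''(t)\ \mbox{is concave}.
\end{aligned}
\end{equation}
Frenkel's identity is the common boundary of these two cases, and it is a consequence of our
proof. If $t^2f''(t)$ is strictly convex or strictly concave, then finite values of $H_f$ and
$S_f$ agree only on commuting functionals (Theorem \ref{T-4.5}).

In Section 2 we express both $H_f$ and $S_f$ through the trace of the crossed product that
carries Haagerup's $L^1$-space. Section 3 contains the trace inequality behind \eqref{F-1.4}.
For matrices $A=\sum_ia_iP_i>0$ and $B=\sum_jb_jQ_j>0$ it reads
\begin{align}\label{F-1.5}
\Tr g(B^{-1/2}AB^{-1/2})\le\sum_{i,j}g(a_i/b_j)\,\Tr P_iQ_j,\qquad
g(t):=\bigl(t-t^{-1}-2\log t\bigr)_+.
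\end{align}
With $t^\alpha$, $\alpha\ge1$, in place of $g$, this would be the Lieb--Thirring trace
inequality (see \cite{Ar}). The closest earlier result is the additive inequality of Kumar and
Meka \cite[Theorem 9]{KM}, namely $\Tr\ffi(A+B)\le\sum_{i,j}\ffi(a_i+b_j)\Tr P_iQ_j$ for
Hermitian matrices when $\ffi''$ is convex. Inequality \eqref{F-1.5} is a multiplicative
counterpart of theirs. We prove it directly, by showing that the difference of its two sides
decreases when the spectra of $A$ and $B$ are truncated. This monotonicity also handles
unbounded operators and the equality case.

Section 4 proves \eqref{F-1.4} and treats equality. In Section 5 we show that
$S_f\le\widehat S_f$ whenever $t^2f''(t)$ is concave, and that $\widehat S_f\le S_f$ for a class
of functions containing $t^\alpha$, $\alpha>2$. This settles the order between the standard and
the maximal R\'enyi divergences in von Neumann algebras. For general $f$, our necessary
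conditions and sufficient conditions for comparing $S_f$ with $\widehat S_f$ do not coincide.
The remaining problem is stated in Section 6.

\section{Definitions and basic properties}

Let $N$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$, and let
$\widetilde N$ be the topological $*$-algebra of $\tau$-measurable operators with the measure
topology \cite{Te,FK}. We write $1(x>s)$ for the spectral projection $1_{(s,\infty)}(x)$ of a
self-adjoint $x\in\widetilde N$, and set
$$
n(x):=\tau(1(x>0))\in[0,+\infty].
$$
The next lemma collects standard facts.

\begin{lemma}\label{L-2.1}
Let $x,y,x_k\in\widetilde N$ be self-adjoint and $z\in\widetilde N$.
\begin{itemize}
\item[(1)] $n(x+y)\le n(x)+n(y)$. In particular, $x\le y$ implies $n(x)\le n(y)$.
\item[(2)] $n(z^*xz)\le n(x)$.
\item[(3)] If $x_k\to x$ in measure, then for every $\eps>0$,
$$
n(x)\le\liminf_kn(x_k)\le\limsup_kn(x_k)\le n(x+\eps).
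$$
\end{itemize}
\end{lemma}

\begin{proof}
(1)\enspace
Let $p:=1(x+y>0)$, $q:=1(x>0)\vee1(y>0)$ and $r:=p\wedge q^\perp$. Then
$r(x+y)_+r=r(x+y)r\le0$, so $r=0$. Hence $\tau(p)\le\tau(q)\le n(x)+n(y)$.

(2)\enspace
We have $z^*xz\le z^*x_+z$, and the support of $z^*x_+z$ is equivalent to a subprojection of
$1(x>0)$.

(3)\enspace
By (1), $n(x-\eps)\le n(x_k)+n(x-x_k-\eps)$ and $n(x_k)\le n(x+\eps)+n(x_k-x-\eps)$. The last
term in each inequality tends to $0$, and $n(x-\eps)\nearrow n(x)$ as $\eps\searrow0$.
\end{proof}

\begin{definition}\label{D-2.2}\rm
Let $\kappa\ge0$. A pair of self-adjoint $A,B\in\widetilde N$ is \emph{admissible at level
$\kappa$} if $A,B\ge\kappa$ and $n(A-s),n(B-s)<+\infty$ for all $s>\kappa$. Its \emph{joint
distribution} is the Borel measure $\mu_{A,B}$ on $[\kappa,\infty)^2\setminus\{(\kappa,\kappa)\}$
determined by
\begin{align}\label{F-2.1}
\mu_{A,B}(I\times J)=\tau(1_I(A)1_J(B))\qquad
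\mbox{if $\inf I>\kappa$ or $\inf J>\kappa$}.
\end{align}
To construct it, let $P$ be the joint spectral measure on $L^2(N,\tau)$ of left multiplication
by $A$ and right multiplication by $B$, and let
\begin{align}\label{F-2.2}
e_k:=1(A>\kappa+1/k)\vee1(B>\kappa+1/k),
\end{align}
a $\tau$-finite projection. On the set $\{\max(a,b)>\kappa+1/k\}$ the finite measure
$\|P(\cdot)e_k\|_2^2$ satisfies \eqref{F-2.1}, so these measures are consistent as $k$ varies.
When $\tau(1)<+\infty$, we use the same symbol for $\|P(\cdot)1\|_2^2$ on the whole plane.
\end{definition}

Now let $M$ be an arbitrary von Neumann algebra. Let $N$ be its crossed product by a modular
automorphism group, with dual action $\theta_s$ and canonical trace $\tau$, so that
$\tau\circ\theta_s=e^{-s}\tau$ and $M=N^\theta$. We use the following facts from
\cite[Chapter II]{Te}. There is a linear order isomorphism $\psi\mapsto h_\psi$ from $M_*$ onto
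$L^1(M)=\{h\in\widetilde N:\theta_s(h)=e^{-s}h\}$, and $\tr(xh_\psi)=\psi(x)$ for $x\in M$. For
$\psi\in M_*^+$, the operator $h_\psi$ has support $s(\psi)$ and is characterized by
\begin{align}\label{F-2.3}
\tau(z^{1/2}h_\psi z^{1/2})=\psi\biggl(\int_\bR\theta_s(z)\,ds\biggr),\qquad z\in N_+.
\end{align}
For self-adjoint $\psi$ with Jordan decomposition $\psi_+-\psi_-$ we have
$(h_\psi)_+=h_{\psi_+}$ and
\begin{align}\label{F-2.4}
n(h_\psi-\lambda)=\|\psi_+\|/\lambda,\qquad\lambda>0.
\end{align}

Throughout, $f$ is a real convex function on $(0,+\infty)$, with $f(0):=f(0^+)$ and
$f'(+\infty):=\lim_{t\to\infty}f(t)/t$. We use the convention $0\cdot\infty=0$.

\begin{definition}\label{D-2.3}\rm
Let $\rho,\sigma\in M_*^+$. Let $m$ be the spectral measure on $[0,\infty)$ of the relative
modular operator $\Delta_{\rho,\sigma}$ in the vector $h_\sigma^{1/2}$, and put
$m_\infty:=\rho(1-s(\sigma))$. The \emph{standard $f$-divergence} \cite{Hi1} is
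$$
S_f(\rho\|\sigma):=\int_{[0,\infty)}f\,dm+f'(+\infty)\,m_\infty.
$$
For $\gamma>0$ put
$$
E^\pm(\gamma):=\|(\rho-\gamma\sigma)_\pm\|,\qquad
F^\pm(\gamma):=S_{(t-\gamma)_\pm}(\rho\|\sigma).
$$
The \emph{hockey stick $f$-divergence} \cite{HT,HMT,CFLS} is
\begin{align}\label{F-2.5}
H_f(\rho\|\sigma):=f(a)\sigma(1)+f'(a^+)(\rho-a\sigma)(1)
+\int_{(0,a]}E^-\,df'+\int_{(a,\infty)}E^+\,df'.
\end{align}
This does not depend on $a>0$, because
\begin{align}\label{F-2.6}
E^+(\gamma)-E^-(\gamma)=\rho(1)-\gamma\sigma(1)=F^+(\gamma)-F^-(\gamma).
\end{align}
\end{definition}

By Taylor's formula and Tonelli's theorem, $S_f(\rho\|\sigma)$ is given by the right-hand side
of \eqref{F-2.5} with $F^\pm$ in place of $E^\pm$. Since
$\|\psi_+\|=\sup\{\psi(x):0\le x\le1\}$, every unital positive normal map $\Phi:M_0\to M$
satisfies
\begin{align}\label{F-2.7}
H_f(\rho\circ\Phi\|\sigma\circ\Phi)\le H_f(\rho\|\sigma).
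\end{align}

By \eqref{F-2.4}, the pair $h_\rho,h_\sigma$ is admissible at level $0$. Its joint distribution
plays the part of the Nussbaum--Szko\l a distributions.

\begin{lemma}\label{L-2.4}
Let $\mu:=\mu_{h_\rho,h_\sigma}$. For every Borel function $K\ge0$,
\begin{align}\label{F-2.8}
\int K(p,q)\,d\mu(p,q)=\int_0^\infty\biggl\{\int_{[0,\infty)}K(t/\lambda,1/\lambda)\,dm(t)
+m_\infty K(1/\lambda,0)\biggr\}\,d\lambda.
\end{align}
Consequently, for all $\gamma,\lambda>0$,
\begin{align}\label{F-2.9}
n\bigl(\pm(h_\rho-\gamma h_\sigma)-\lambda\bigr)={E^\pm(\gamma)\over\lambda},\qquad
\mu\{\pm(p-\gamma q)>\lambda\}={F^\pm(\gamma)\over\lambda}.
\end{align}
\end{lemma}

\begin{proof}
Let $e:=1(h_\sigma>1)$ and $z:=h_\sigma^{-1}e\in N_+$. Then
$$
\int_\bR\theta_s(z)\,ds=\int_\bR e^sh_\sigma^{-1}1(h_\sigma>e^s)\,ds=s(\sigma).
$$
For $x\in M_+$, apply \eqref{F-2.3} with $h_\psi=h_\sigma^{1/2}xh_\sigma^{1/2}$. This gives
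$\tau(exe)=\sigma(x)$, and hence
\begin{align}\label{F-2.10}
\tau\bigl(x\,1(h_\sigma>1)\bigr)=\sigma(x),\qquad x\in M.
\end{align}

Define a measure $m'$ on $[0,\infty)$ by $m'(J):=\mu\{p/q\in J,\ q>1\}$. Like $m$, it has total
mass $\sigma(1)$. For $u\in\bR$ let $w_u:=h_\rho^{iu}h_\sigma^{-iu}$, with powers taken on the
supports. This operator is $\theta$-invariant, so it belongs to $M$. Recall that
$\Delta_{\rho,\sigma}^{iu}\xi=h_\rho^{iu}\xi h_\sigma^{-iu}$ for $\xi\in L^2(M)$ (see
\cite{Ko,Hi1}). By \eqref{F-2.1} and \eqref{F-2.10},
$$
\int_{(0,\infty)}t^{iu}\,dm'(t)=\tau(w_ue)=\sigma(w_u)
=\<h_\sigma^{1/2},\Delta_{\rho,\sigma}^{iu}h_\sigma^{1/2}\>=\int_{(0,\infty)}t^{iu}\,dm(t).
$$
Thus $m'=m$. By \eqref{F-2.10} for $\rho$ we also have $\mu\{p>1,\ q=0\}=m_\infty$.

Applying $\theta_s$ in \eqref{F-2.1} shows that $\mu(e^sX)=e^{-s}\mu(X)$ for Borel sets $X$.
Therefore
$$
\mu\{p/q\in J,\ q>1/\lambda\}=\lambda m(J),\qquad
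\mu\{p>1/\lambda,\ q=0\}=\lambda m_\infty,
$$
which is \eqref{F-2.8}. The identities in \eqref{F-2.9} follow from \eqref{F-2.4} and
\eqref{F-2.8}.
\end{proof}

As in \cite[Definition 6.6 and Appendix B]{Hi2}, we say that $\rho,\sigma$ \emph{commute} if
$h_\rho h_\sigma=h_\sigma h_\rho$, or equivalently, if the spectral projections of $h_\rho$ and
$h_\sigma$ commute. In that case $\mu$ is the trace of their joint spectral measure, so
$E^\pm=F^\pm$ by \eqref{F-2.9}. Hence
\begin{align}\label{F-2.11}
H_f(\rho\|\sigma)=S_f(\rho\|\sigma)\quad\mbox{for all $f$ if $\rho,\sigma$ commute}.
\end{align}

\section{A trace inequality}

In this section $(N,\tau)$ is any semifinite von Neumann algebra. Let $g$ be as in \eqref{F-1.5}.
It vanishes on $(0,1]$, and $g'(t)=(t-1)^2/t^2$ for $t\ge1$. Define $\ell$ by the second of the
identities
\begin{align}\label{F-3.1}
g(t)-g(1/t)=t-t^{-1}-2\log t,\qquad g(t)+\ell(t)=t-1-\log t\qquad(t>0).
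\end{align}
Then $\ell(1/t)=\ell(t)$, $\ell(1)=0$, and $\ell'(t)=(t-1)/t^2$ for $t\ge1$. For an admissible
pair $A,B$ set
\begin{align*}
G(A,B)&:=\int_1^\infty n(A-\gamma B)\,g'(\gamma)\,d\gamma,\\
L(A,B)&:=\int_1^\infty\bigl\{n(A-\gamma B)+n(B-\gamma A)\bigr\}\,\ell'(\gamma)\,d\gamma.
\end{align*}
Let $G^\circ$ and $L^\circ$ be the same integrals with $\mu_{A,B}\{a>\gamma b\}$ and
$\mu_{A,B}\{b>\gamma a\}$ in place of $n(A-\gamma B)$ and $n(B-\gamma A)$. Thus
$$
G^\circ(A,B)=\int g(a/b)\,d\mu_{A,B},\qquad L^\circ(A,B)=\int\ell(a/b)\,d\mu_{A,B},
$$
where $g$ and $\ell$ take their limiting values at $0$ and $+\infty$.

In the next three statements we assume that $\tau(1)<+\infty$ and that $A,B\in N$ are positive
and invertible. We put
$$
\delta(A,B):=G^\circ(A,B)-G(A,B).
$$

\begin{lemma}\label{L-3.1}
$\delta(A,B)=\delta(B,A)=\delta(A^{-1},B^{-1})=L(A,B)-L^\circ(A,B)$.
\end{lemma}

\begin{proof}
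Let $T:=B^{-1/2}AB^{-1/2}$. By Lemma \ref{L-2.1}\,(2), $n(A-\gamma B)=n(T-\gamma)$ and
$n(B-\gamma A)=n(1-\gamma T)$. Hence
$$
G(A,B)=\tau(g(T)),\quad G(B,A)=G(A^{-1},B^{-1})=\tau(g(T^{-1})),\quad L(A,B)=\tau(\ell(T)).
$$
Also $G^\circ(A^{-1},B^{-1})=G^\circ(B,A)$. The identity
$\tau(\ffi(T))=\int\ffi(a/b)\,d\mu_{A,B}$ holds for $\ffi(t)=1,t,t^{-1}$ by the trace property.
It holds for $\ffi(t)=\log t$ because $\tau(\log T)=\tau(\log A)-\tau(\log B)$, which is the
multiplicativity of the Fuglede--Kadison determinant \cite{FuK}, \cite[I.6.11]{Di}. The
assertions now follow from \eqref{F-3.1}.
\end{proof}

For $0<u\le v$ let $\ffi_{u,v}(x):=\min\{\max\{x,u\},v\}$.

\begin{prop}\label{P-3.2}
For all $0<u\le v$,
$$
0\le\delta(\ffi_{u,v}(A),\ffi_{u,v}(B))\le\delta(A,B).
$$
\end{prop}

\begin{proof}
Choose $s_0\in(0,u)$ with $A,B\ge s_0$. Fix an integer $k\ge1$, and put $r:=(u/s_0)^{1/k}$,
$s_j:=s_0r^j$, $A_j:=\max\{A,s_j\}$ and $B_j:=\max\{B,s_j\}$ for $0\le j\le k$.

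Let $C\in N$ satisfy $C\ge s_j$. Since $A_{j+1}\ge A_j$, Lemma \ref{L-2.1}\,(1) gives
$G(A_{j+1},C)\ge G(A_j,C)$. For numbers $a>0$ and $c\ge s_j$ we have
$$
g(\max\{a,s_{j+1}\}/c)\le g(\max\{a,s_j\}/c)+g(r).
$$
Indeed, the two maxima agree if $a\ge s_{j+1}$, and otherwise the left-hand side is at most
$g(r)$. Integrating against $\mu_{A,C}$, we obtain
$$
\delta(A_{j+1},C)\le\delta(A_j,C)+g(r)\tau(1).
$$
The same holds with $B$ in place of $A$. Use these two inequalities with $C=B_j$ and
$C=A_{j+1}$, respectively. Since $\delta$ is symmetric,
$$
\delta(A_{j+1},B_{j+1})\le\delta(A_{j+1},B_j)+g(r)\tau(1)\le\delta(A_j,B_j)+2g(r)\tau(1).
$$
Now sum over $j$. As $g(r)=O((r-1)^3)=O(k^{-3})$, the total error $2kg(r)\tau(1)$ tends to $0$
as $k\to\infty$. Therefore
$$
\delta(\max\{A,u\},\max\{B,u\})\le\delta(A,B).
$$
By Lemma \ref{L-3.1}, $\delta$ is unchanged on passing to inverses, so truncation from above
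does not increase it either. This proves the second inequality. Taking $u=v$ shows that
$\delta\ge0$ for every pair, which is the first.
\end{proof}

\begin{lemma}\label{L-3.3}
If $\delta(A,B)=0$, then $1(A>s)$ and $1(B>s)$ commute for every $s>0$.
\end{lemma}

\begin{proof}
Let $p:=1(A>s)$ and $q:=1(B>s)$. Write
$$
\ffi_{s,s(1+\eps)}(A)=s(1+\eps a_\eps),\qquad\ffi_{s,s(1+\eps)}(B)=s(1+\eps b_\eps).
$$
Then $0\le a_\eps,b_\eps\le1$, and $a_\eps\to p$, $b_\eps\to q$ in $L^3(N,\tau)$ as
$\eps\searrow0$. By Proposition \ref{P-3.2}, $\delta$ vanishes on this truncated pair in both
orders. For this pair the operator $T$ in the proof of Lemma \ref{L-3.1} equals
$1+\eps(a_\eps-b_\eps)+O(\eps^2)$ in norm. Moreover,
$$
g(t)+g(1/t)=\tfrac13|t-1|^3+O(|t-1|^4).
$$
Add the two equalities $G=G^\circ$, divide by $\eps^3/3$, and let $\eps\searrow0$. We get
$$
\tau(|p-q|^3)=\int|1_{\{a>s\}}-1_{\{b>s\}}|^3\,d\mu_{A,B}
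=\tau(pq^\perp+p^\perp q)=\tau(|p-q|^2).
$$
Since $|p-q|\le1$, it follows that $|p-q|$ is a projection. Hence
$p-q=(p-q)^3=p-q-pqp+qpq$, that is, $pqp=qpq$. This gives $|pq-qp|^2=0$.
\end{proof}

We now drop the finiteness assumptions.

\begin{thm}\label{T-3.4}
To every pair $A,B$ admissible at level $\kappa\ge0$ one can assign a number
$\delta(A,B)=\delta(B,A)\in[0,+\infty]$ with the following properties.
\begin{itemize}
\item[(1)] $G(A,B)+\delta(A,B)\le G^\circ(A,B)$.
\item[(2)] If $\kappa>0$ and
$\int_1^\infty\{n(A-\kappa\gamma)+n(B-\kappa\gamma)\}\ell'(\gamma)\,d\gamma<+\infty$, then
$$
L(A,B)=L^\circ(A,B)+\delta(A,B)<+\infty.
$$
\item[(3)] If $\delta(A,B)=0$, then $1(A>s)$ and $1(B>s)$ commute for every $s>\kappa$.
\end{itemize}
\end{thm}

\begin{proof}
Let $u_k:=\kappa+1/k$, $\ffi_k:=\ffi_{u_k,\kappa+k}$, $A_k:=\ffi_k(A)$ and $B_k:=\ffi_k(B)$.
For $j\ge k$, the operators $A_k,B_k$ commute with the projection $e_j$ of \eqref{F-2.2} and
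equal $u_k$ on $e_j^\perp$. So the values $G_k,L_k,G_k^\circ,L_k^\circ$ of the four functionals
on $(A_k,B_k)$ can be computed in any of the finite algebras $e_jNe_j$, $j\ge k$. Since
$\ffi_k\circ\ffi_j=\ffi_k$, Lemma \ref{L-3.1} and Proposition \ref{P-3.2} show that
$$
\delta_k:=G_k^\circ-G_k=L_k-L_k^\circ
$$
is nonnegative, symmetric in $A,B$, and increasing in $k$. Define
$\delta(A,B):=\lim_k\delta_k$.

For $a>b\ge\kappa$ we have $1\le\ffi_k(a)/\ffi_k(b)\nearrow a/b$. By monotone convergence,
$G_k^\circ\to G^\circ(A,B)$ and $L_k^\circ\to L^\circ(A,B)$. Also $A_k\to A$ and $B_k\to B$ in
measure.

(1)\enspace
Lemma \ref{L-2.1}\,(3) and Fatou's lemma give $G(A,B)\le\liminf_kG_k$. Pass to the limit in
$G_k+\delta_k=G_k^\circ$.

(2)\enspace
For $\gamma>1$,
$$
n(A_k-\gamma B_k)\le n(A_k-\gamma u_k)\le n(A-\gamma u_k)\le n(A-\kappa\gamma).
$$
Since $B\ge\kappa$, we have $n(A-\gamma B+\eps)\le n(A-(\gamma-\eps/\kappa)B)$. By Lemma
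\ref{L-2.1}\,(3), it follows that $n(A_k-\gamma B_k)\to n(A-\gamma B)$ at every continuity point
of the decreasing function $\gamma\mapsto n(A-\gamma B)$. The same holds with $A,B$
interchanged. By dominated convergence, $L_k\to L(A,B)<+\infty$. Pass to the limit in
$L_k=L_k^\circ+\delta_k$.

(3)\enspace
Choose $k$ with $u_k\le s<\kappa+k$. Then $1(A_k>s)=1(A>s)$, $1(B_k>s)=1(B>s)$ and
$\delta_k=0$. Apply Lemma \ref{L-3.3} in $e_kNe_k$.
\end{proof}

\section{Standard and hockey stick $f$-divergences}

Fix $\rho,\sigma\in M_*^+$. For a continuous function $w\ge0$ on $(0,+\infty)$ put
$$
\cH(w):=\int_0^1E^-(t)\,w(t)\,{dt\over t^2}+\int_1^\infty E^+(t)\,w(t)\,{dt\over t^2},
$$
and define $\cS(w)$ in the same way with $F^\pm$. If $w(t)=t^2f''(t)$, then
$H_f(\rho\|\sigma)$ and $S_f(\rho\|\sigma)$ are obtained from $\cH(w)$ and $\cS(w)$ by adding the
same real number. By \eqref{F-2.6}, moving the dividing point of the two integrals from $1$ to
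another point also changes $\cH(w)$ and $\cS(w)$ by the same real number.

For $c>0$ the pair $1+h_\rho$, $1+ch_\sigma$ is admissible at level $1$, and we put
$$
\delta_c:=\delta(1+h_\rho,1+ch_\sigma).
$$
When $M$ is a matrix algebra, using this pair amounts to integrating over the pairs
$(\rho+\lambda,c\sigma+\lambda)$, $\lambda>0$. Integrals over such a shift parameter are the
basis of the trace formulas in \cite{BHT,LHC,CFLS}.

\begin{lemma}\label{L-4.1}
For every $c>0$,
\begin{align}
\cH((t-c)_\pm)+\delta_c&\le\cS((t-c)_\pm), \label{F-4.1}\\
\cH(\min\{t,c\})&=\cS(\min\{t,c\})+\delta_c<+\infty. \label{F-4.2}
\end{align}
Moreover, $\cH(1)=\cS(1)$ and $\cH(t)=\cS(t)$.
\end{lemma}

\begin{proof}
Let $A:=1+h_\rho$ and $B:=1+ch_\sigma$. For $\gamma>1$, \eqref{F-2.9} gives
$$
n(A-\gamma B)={E^+(c\gamma)\over\gamma-1},\qquad
n(B-\gamma A)={\gamma E^-(c/\gamma)\over\gamma-1}.
$$
Substituting $t=c\gamma$ and $t=c/\gamma$, respectively, we find that
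\begin{align*}
G(A,B)&=\int_c^\infty E^+(t)(t-c)\,{dt\over t^2},\qquad
G(B,A)=\int_0^cE^-(t)(c-t)\,{dt\over t^2},\\
L(A,B)&=\int_0^cE^-(t)\,t\,{dt\over t^2}+\int_c^\infty E^+(t)\,c\,{dt\over t^2}.
\end{align*}
The measure $\mu_{A,B}$ is the image of $\mu$ under $(p,q)\mapsto(1+p,1+cq)$. By the second
identity in \eqref{F-2.9}, $G^\circ(A,B)$, $G^\circ(B,A)$ and $L^\circ(A,B)$ are therefore given
by the same formulas with $F^\pm$. The hypothesis of Theorem \ref{T-3.4}\,(2) holds, since the
integrand there is $(\rho(1)+c\sigma(1))/\gamma^2$. Now \eqref{F-4.1} and \eqref{F-4.2} follow
from Theorem \ref{T-3.4}\,(1) and (2).

Next, $(t-c)_+\nearrow t$ as $c\searrow0$, and $\min\{t,c\}\nearrow t$ as $c\nearrow\infty$. By
monotone convergence, \eqref{F-4.1} gives $\cH(t)\le\cS(t)$ and \eqref{F-4.2} gives the reverse
inequality. Similarly, $(t-c)_-/c\nearrow1$ as $c\nearrow\infty$ and $\min\{t,c\}/c\nearrow1$
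as $c\searrow0$, so $\cH(1)=\cS(1)$.
\end{proof}

The last assertion says that $H_f=S_f$ for $f(t)=-\log t$ and $f(t)=t\log t$. This is Frenkel's
formula in the general form of \cite{CFLS}. Note also that $c\mapsto\delta_c$ is continuous by
\eqref{F-4.2}.

\begin{prop}\label{P-4.2}
Let $f$ be convex and of class $C^2$, and let $w(t):=t^2f''(t)$.
\begin{itemize}
\item[(1)] If $w$ is convex and $\pi$ is the positive measure $w''$, then
$$
H_f(\rho\|\sigma)+\int_{(0,\infty)}\delta_c\,d\pi(c)\le S_f(\rho\|\sigma).
$$
\item[(2)] If $w$ is concave and $\pi$ is the positive measure $-w''$, then
$$
H_f(\rho\|\sigma)=S_f(\rho\|\sigma)+\int_{(0,\infty)}\delta_c\,d\pi(c).
$$
\end{itemize}
\end{prop}

\begin{proof}
(1)\enspace
Since $w$ is convex and nonnegative, $w(t)=\inf w+\int_0^t(w')_++\int_t^\infty(w')_-$. Here
$(w')_+$ is increasing and $(w')_-$ decreases to $0$. Hence
$$
w(t)=\alpha+\beta t+\int(t-c)_+\,d\pi_1(c)+\int(t-c)_-\,d\pi_2(c),
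$$
where $\alpha,\beta\ge0$ and $\pi_1,\pi_2$ are positive measures on $(0,\infty)$ with
$\pi_1+\pi_2=\pi$. All terms are nonnegative, so Lemma \ref{L-4.1} and Tonelli's theorem give
the assertion.

(2)\enspace
A nonnegative concave function on $(0,\infty)$ is increasing, and
$$
w(t)=w(0^+)+w'(+\infty)\,t+\int\min\{t,c\}\,d\pi(c).
$$
Apply Lemma \ref{L-4.1} and Tonelli's theorem again.
\end{proof}

The following example will give all our necessary conditions.

\begin{example}\label{E-4.3}\rm
For $r>1$ let
$$
\sigma_r:=\begin{bmatrix}r&0\\0&1\end{bmatrix},\qquad
\rho_r:={1\over2}\begin{bmatrix}r+1&r-1\\r-1&r+1\end{bmatrix}.
$$
Both matrices have eigenvalues $r$ and $1$, and
\begin{align}\label{F-4.3}
S_f(\rho_r\|\sigma_r)=\tfrac12\{rf(1/r)+(r+1)f(1)+f(r)\}.
\end{align}
The matrix $\sigma_r^{-1/2}\rho_r\sigma_r^{-1/2}$ has determinant $1$ and trace
$1+(r+r^{-1})/2$. So its eigenvalues are $t_r$ and $1/t_r$ with $1<t_r<r$.

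For this pair let $d:=F^+-E^+=F^--E^-$. This function vanishes outside $[1/r,r]$ and is positive
on $(t_r,r)$. It is a difference of convex functions, so $d''$ is a compactly supported signed
measure. For every convex $f$, the difference $S_f-H_f$ is the integral of $d$ against $df'$,
which is the integral of $f$ against $d''$. By Lemma \ref{L-4.1}, the function
$$
\Delta_r(c):=\int_0^\infty(t-c)_+\,d(t)\,{dt\over t^2}
$$
is nonnegative and vanishes outside $[1/r,r]$. It is positive on $(t_r,r)$. For smooth $f$, two
integrations by parts give
\begin{align}\label{F-4.4}
S_f(\rho_r\|\sigma_r)-H_f(\rho_r\|\sigma_r)=\int_{1/r}^r(t^2f'')''(c)\,\Delta_r(c)\,dc.
\end{align}
\end{example}

We can now prove the main theorem.

\begin{thm}\label{T-4.4}
For a convex function $f$ on $(0,+\infty)$ the following conditions are equivalent:
\begin{itemize}
\item[(i)] $H_f(\rho\|\sigma)\le S_f(\rho\|\sigma)$ for every von Neumann algebra $M$ and all
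$\rho,\sigma\in M_*^+$;
\item[(ii)] $H_f(\rho\|\sigma)\le S_f(\rho\|\sigma)$ for all positive definite
$\rho,\sigma\in\bM_2$;
\item[(iii)] $f$ is of class $C^2$ and $t^2f''(t)$ is convex.
\end{itemize}
They remain equivalent when the inequalities in (i) and (ii) are reversed and ``convex'' in
(iii) is replaced with ``concave''. In particular, $H_f=S_f$ identically if and only if $f$ is
a linear combination of $1$, $t$, $\log t$ and $t\log t$.
\end{thm}

\begin{proof}
(iii)$\implies$(i) is Proposition \ref{P-4.2}, and (i)$\implies$(ii) is trivial.

(ii)$\implies$(iii).\enspace
In both $H_f$ and $S_f$, replacing $\rho$ with $c\rho$ has the same effect as replacing $f(t)$
with $f(ct)$. For $0\le\chi\in C_c^\infty(0,\infty)$ consider the smooth convex function
$f_\chi(t):=\int f(ct)\chi(c)\,dc$. On the pair $(\rho_r,\sigma_r)$, the difference $S_f-H_f$ is
the integral of $f$ against a compactly supported measure. Hence (ii) implies that this
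difference is nonnegative for $f_\chi$ as well. By \eqref{F-4.4}, $(t^2f_\chi'')''$ is
nonnegative at some point of $[1/r,r]$. Letting $r\searrow1$ shows that it is nonnegative at
$1$, and dilating $\chi$ shows that it is nonnegative everywhere.

Now let $\chi$ tend to the point mass at $1$. We obtain $(t^2f'')''\ge0$ in the sense of
distributions. Thus the distribution $t^2f''$ is a convex function. In particular it is
continuous, so $f$ is of class $C^2$.

The proof for the reversed inequalities is the same. The last assertion follows by solving
$t^2f''(t)=\alpha+\beta t$.
\end{proof}

\begin{thm}\label{T-4.5}
Let $f$ be convex and of class $C^2$, and assume that $t^2f''(t)$ is strictly convex or strictly
concave. Let $\rho,\sigma\in M_*^+$ with $S_f(\rho\|\sigma)<+\infty$. Then
$H_f(\rho\|\sigma)=S_f(\rho\|\sigma)$ if and only if $\rho,\sigma$ commute.
\end{thm}

\begin{proof}
Sufficiency is \eqref{F-2.11}. Conversely, assume equality. The measure $\pi$ in Proposition
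\ref{P-4.2} has full support and $\int\delta_c\,d\pi(c)=0$. By continuity, $\delta_c=0$ for all
$c>0$. By Theorem \ref{T-3.4}\,(3), $1(h_\rho>s)$ commutes with $1(h_\sigma>s/c)$ for all
$s,c>0$. Hence all spectral projections of $h_\rho$ and $h_\sigma$ commute.
\end{proof}

The usual proofs of the monotonicity of $S_f$ require $f$ to be operator convex. For
measurements and for preparations we obtain other sufficient conditions.

\begin{cor}\label{C-4.6}
Let $f$ be convex and of class $C^2$, and let $\Phi:M_0\to M$ be a unital positive normal map.
Then $S_f(\rho\circ\Phi\|\sigma\circ\Phi)\le S_f(\rho\|\sigma)$ in each of the following cases:
\begin{itemize}
\item[(1)] $t^2f''(t)$ is convex and $\rho\circ\Phi,\sigma\circ\Phi$ commute;
\item[(2)] $t^2f''(t)$ is concave and $\rho,\sigma$ commute.
\end{itemize}
\end{cor}

\begin{proof}
Combine Theorem \ref{T-4.4} with \eqref{F-2.7} and \eqref{F-2.11}.
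\end{proof}

\section{Maximal $f$-divergences}

We recall a construction from \cite[Section 6]{Hi2}. Let $\rho,\sigma\in M_*^+$,
$\eta:=\rho+\sigma$ and $e:=s(\eta)$. There is an $R\in eMe$ with $0\le R\le e$ such that
$$
h_\rho=h_\eta^{1/2}Rh_\eta^{1/2},\qquad h_\sigma=h_\eta^{1/2}(e-R)h_\eta^{1/2}.
$$
Let $\nu$ be the measure $I\mapsto\eta(1_I(R))$ on $[0,1]$. For every convex $f$ we set
\begin{align}\label{F-5.1}
\widehat S_f(\rho\|\sigma):=\int_{[0,1]}(1-x)f\biggl({x\over1-x}\biggr)\,d\nu(x),
\end{align}
where the integrand is $f'(+\infty)$ at $x=1$. This agrees with \eqref{F-1.2} on positive
definite matrices. For operator convex $f$ it is the maximal $f$-divergence by
\cite[Theorem 4.2]{Hi2}. As in \cite[Section 8]{Hi2}, we keep the notation for other $f$,
although $\widehat S_f$ need not then be monotone.

By \cite[Lemma 6.1]{Hi2}, there is a unital positive normal map $M\to L^\infty([0,1],\nu)$ whose
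predual sends the functions $x$ and $1-x$ to $\rho$ and $\sigma$. Hence \eqref{F-2.7} gives
\begin{align}\label{F-5.2}
H_f(\rho\|\sigma)\le\widehat S_f(\rho\|\sigma)\qquad\mbox{for every convex $f$}.
\end{align}
Together with Theorem \ref{T-4.4}, this yields the inequality of \cite[Theorem 6.4]{Hi2} for
functions that need not be operator convex, or even three times differentiable.

\begin{thm}\label{T-5.1}
If $f$ is convex and of class $C^2$ and $t^2f''(t)$ is concave, then for all
$\rho,\sigma\in M_*^+$,
$$
S_f(\rho\|\sigma)\le H_f(\rho\|\sigma)\le\widehat S_f(\rho\|\sigma).
$$
\end{thm}

For the opposite inequality we apply Theorem \ref{T-3.4} to another pair of operators.

\begin{lemma}\label{L-5.2}
Let $\gamma>0$, and let $\mu$ be as in Lemma \ref{L-2.4}. Then
$$
S_{(t^2-\gamma)_+}(\rho\|\sigma)=\gamma\,\mu\{p^2>\gamma(q^2+q)\}.
$$
If $\nu(\{1\})=0$, then
$$
\widehat S_{(t^2-\gamma)_+}(\rho\|\sigma)
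\le\gamma\,n\bigl(h_\rho^2-\gamma(h_\sigma^2+h_\sigma)\bigr).
$$
\end{lemma}

\begin{proof}
The identity is a case of \eqref{F-2.8}. For the inequality put $R':=e-R$ and
$$
X:=Rh_\eta R-\gamma R'h_\eta R'-\gamma R',\qquad
Y:=h_\eta^{1/2}Xh_\eta^{1/2}=h_\rho^2-\gamma(h_\sigma^2+h_\sigma).
$$
We first show that $n(X)\le n(Y)$. Let $r_j:=1(h_\eta>1/j)$. Lemma \ref{L-2.1}\,(2) with
$z=h_\eta^{-1/2}r_j$ gives $n(r_jXr_j)\le n(Y)$. Let $p\le1(X>0)$ be a $\tau$-finite projection.
Since $r_j\nearrow e\ge p$, we have $r_jp\to p$ in $L^2(N,\tau)$, and so $pr_jXr_jp\to pXp$ in
measure. By Lemma \ref{L-2.1},
$$
\tau(p)=n(pXp)\le\liminf_jn(pr_jXr_jp)\le n(Y).
$$
Taking the supremum over $p$ proves the claim.

Next, let $I:=[x_0,x_1]$, where $x_0:=\sqrt\gamma/(1+\sqrt\gamma)<x_1<1$, and let
$y:=R'^{-1/2}1_I(R)\in M$. Define a self-adjoint $\psi\in M_*$ by
$h_\psi=y(Rh_\eta R-\gamma R'h_\eta R')y$. Then $yXy=h_\psi-\gamma1_I(R)\ge h_\psi-\gamma$. By
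Lemma \ref{L-2.1} and \eqref{F-2.4},
$$
\gamma\,n(X)\ge\|\psi_+\|\ge\psi(1)
=\int_I(1-x)\biggl\{\Bigl({x\over1-x}\Bigr)^2-\gamma\biggr\}\,d\nu(x).
$$
Letting $x_1\nearrow1$ completes the proof.
\end{proof}

\begin{thm}\label{T-5.3}
The inequality $\widehat S_f(\rho\|\sigma)\le S_f(\rho\|\sigma)$ holds for all
$\rho,\sigma\in M_*^+$ in each of the following cases:
\begin{itemize}
\item[(1)] $f(t)=t^\alpha$ with $\alpha>2$;
\item[(2)] $f$ is convex and of class $C^3$, and $f'''$ is nonnegative, nondecreasing and convex.
\end{itemize}
In case (1), if the two sides are equal and finite, then $\rho,\sigma$ commute.
\end{thm}

\begin{proof}
For $c>0$ consider the nonnegative convex function
$$
f_c(t):=\int_c^\infty(t^2-s)_+\,{(s-c)^2\over s^3}\,ds=cf_1(t/\sqrt c).
$$
It vanishes for $t\le\sqrt c$ and is asymptotic to $t^2\log t^2$ as $t\to\infty$. The pair
$A:=h_\rho^2$, $B:=c(h_\sigma^2+h_\sigma)$ is admissible at level $0$. We claim that
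\begin{align}\label{F-5.3}
\widehat S_{f_c}(\rho\|\sigma)+c\,\delta(A,B)\le S_{f_c}(\rho\|\sigma).
\end{align}
Recall that $S_f=\widehat S_f$ for convex quadratic polynomials \cite[Example 2.14]{Hi2}. If
$\nu(\{1\})>0$, then $S_{t^2}=\widehat S_{t^2}=+\infty$. Since $f_c(t)-t^2$ is bounded below,
$S_{f_c}=+\infty$ and \eqref{F-5.3} is trivial. If $\nu(\{1\})=0$, then Lemma \ref{L-5.2} and
the substitution $s=c\gamma$ give
$$
\widehat S_{f_c}(\rho\|\sigma)\le c\,G(A,B),\qquad S_{f_c}(\rho\|\sigma)=c\,G^\circ(A,B),
$$
so \eqref{F-5.3} follows from Theorem \ref{T-3.4}\,(1). By Tonelli's theorem,
$\widehat S_f\le S_f$ holds for every finite-valued mixture $f=\int f_c\,d\pi(c)$ with
$\pi\ge0$. This class of mixtures is invariant under dilations of $t$.

(1)\enspace
For $\alpha>2$,
$$
\int_0^\infty f_c(t)\,c^{\alpha/2-2}\,dc=C_\alpha t^\alpha,\qquad
C_\alpha:=2\int_1^\infty f_1(u)u^{-\alpha-1}\,du\in(0,+\infty).
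$$
This proves the inequality. If both sides are equal and finite, then \eqref{F-5.3} forces
$\delta(A,B)=0$ for almost every $c$. For such $c$ and all $s>0$, Theorem \ref{T-3.4}\,(3) shows
that $1(h_\rho^2>s)$ commutes with $1(h_\sigma^2+h_\sigma>s/c)$. By the right continuity of
spectral projections this holds for all $c$, so $\rho,\sigma$ commute.

(2)\enspace
By Taylor's formula, $f$ is the sum of a convex polynomial of degree at most two, nonnegative
multiples of $t^3$ and $t^4$, and a positive mixture of the functions $(t-a)_+^4$, $a>0$. So it
suffices to write $(t-1)_+^4$ as a mixture of the $f_c$. Let $\phi(s):=(\sqrt s-1)_+^4$ and
$v(s):=s^3\phi''(s)$. Then $v=0$ on $(0,1]$, and $v(s)=2s^3-3s^{5/2}+s^{3/2}$ for $s\ge1$. We
have $v(1)=v'(1)=0$, $v''(1^+)=3/2$, and
$$
v'''(s)=12-\tfrac{45}8s^{-1/2}-\tfrac38s^{-3/2}>0,\qquad s>1.
$$
Hence $v(s)=\int(s-c)_+^2\,d\pi(c)$ for a positive measure $\pi$ on $[1,\infty)$. Dividing by
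$s^3$ and integrating twice gives $(t-1)_+^4=\phi(t^2)=\int f_c(t)\,d\pi(c)$.
\end{proof}

In the other direction we have the following necessary condition.

\begin{prop}\label{P-5.4}
Let $f$ be convex. If $S_f\le\widehat S_f$ (resp.\ $\widehat S_f\le S_f$) on all positive
definite pairs in $\bM_2$, then $f$ is of class $C^2$ and $(tf(t))''$ is concave
(resp.\ convex).
\end{prop}

\begin{proof}
On the pair of Example \ref{E-4.3}, $S_f-\widehat S_f$ is a linear combination of the values of
$f$ at the five points $1/r,\,1/t_r,\,1,\,t_r,\,r$. By \eqref{F-1.1} and \eqref{F-1.2} it
vanishes for $f(t)=t^{-1},1,t,t^2$. By \eqref{F-4.3} the coefficient of $f(r)$ is $1/2$. Hence it
is a positive multiple of the fourth divided difference of $tf(t)$ at these points. Smooth $f$
as in the proof of Theorem \ref{T-4.4} and let $r\searrow1$. We obtain $(tf)''''\le0$
(resp.\ $\ge0$) in the sense of distributions.
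\end{proof}

We finish with R\'enyi divergences. Let $\rho\ne0$. Put $Q_\alpha:=S_{t^\alpha}(\rho\|\sigma)$
for $\alpha>1$ and $Q_\alpha:=-S_{-t^\alpha}(\rho\|\sigma)$ for $0<\alpha<1$, and let
$D_\alpha:=(\alpha-1)^{-1}\log(Q_\alpha/\rho(1))$. Define $Q_\alpha^\hs,D_\alpha^\hs$ from $H_f$,
and $\widehat Q_\alpha,\widehat D_\alpha$ from $\widehat S_f$, in the same way. For the matrix
case of the next inequalities, see \cite{BHT,LHC} and \cite[Remark 4.6]{HM}.

\begin{cor}\label{C-5.5}
For all nonzero $\rho,\sigma\in M_*^+$,
\begin{align*}
&D_\alpha\le D_\alpha^\hs\le\widehat D_\alpha\qquad\mbox{if $0<\alpha<1$},\\
&D_\alpha^\hs\le D_\alpha\le\widehat D_\alpha\qquad\mbox{if $1<\alpha\le2$},\\
&D_\alpha^\hs\le\widehat D_\alpha\le D_\alpha\qquad\mbox{if $\alpha>2$}.
\end{align*}
If $D_\alpha^\hs=D_\alpha<+\infty$ for one $\alpha\ne1$, or if
$\widehat D_\alpha=D_\alpha<+\infty$ for one $\alpha>2$, then $\rho,\sigma$ commute.
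\end{cor}

\begin{proof}
Here $t^2f''(t)=\alpha|\alpha-1|t^\alpha$, which is strictly concave for $\alpha<1$ and strictly
convex for $\alpha>1$. Apply Theorems \ref{T-4.4}, \ref{T-4.5} and \ref{T-5.3} together with
\eqref{F-5.2}. The inequality $D_\alpha\le\widehat D_\alpha$ for $1<\alpha\le2$ is
\cite[Theorem 6.4]{Hi2}.
\end{proof}

\begin{remark}\label{R-5.6}\rm
Let $b(t):=\min\{\rho(1-x)+t\sigma(x):0\le x\le1\}=\rho(1)-E^+(t)$ be the optimal weighted
testing error. For $0<\alpha<1$, \eqref{F-2.5} gives
$Q_\alpha^\hs=\alpha(1-\alpha)\int_0^\infty b(t)t^{\alpha-2}\,dt$. Since
$b(t)\ge\min\{1,t\}\,b(1)$, we obtain
$$
\tfrac12\bigl(\rho(1)+\sigma(1)-\|\rho-\sigma\|\bigr)=b(1)\le Q_\alpha^\hs\le Q_\alpha.
$$
The outer inequality is due to Audenaert et al.\ \cite{Au} for matrices and to Ogata \cite{Og}
for von Neumann algebras. For matrices, this way of strengthening it is from \cite{BHT}.
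\end{remark}

\section{Closing remarks and problems}

Theorem \ref{T-4.4} can be read as a statement about two measures. Let $\rho,\sigma$ be states
with finite relative entropy in both orders, and consider
$$
\min\{E^+(t),E^-(t)\}\,{dt\over t^2}\qquad\mbox{and}\qquad
\min\{F^+(t),F^-(t)\}\,{dt\over t^2}.
$$
The first is determined by optimal tests and the second by the relative modular operator.
Frenkel's formula says that they have the same mass and the same first moment, namely the two
relative entropies. Our theorem says that the first precedes the second in the convex order.
By Theorem \ref{T-4.5}, they coincide only when $\rho,\sigma$ commute.

We have not obtained an equally complete comparison of $S_f$ with $\widehat S_f$. With
$w(t)=t^2f''(t)$ one has $t^3(tf)''''=t^2w''-2w$. So the necessary condition for
$S_f\le\widehat S_f$ in Proposition \ref{P-5.4} is $t^2w''\le2w$, while the sufficient condition
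in Theorem \ref{T-5.1} is $w''\le0$. We do not know whether the conditions of Proposition
\ref{P-5.4} are sufficient. For positive definite matrices, both cases reduce to the single
question of whether
$$
\widehat S_f(\rho\|\sigma)\le S_f(\rho\|\sigma)\qquad\mbox{for $f(t)=(t-1)_+^3/t$}.
$$
For this $f$ the difference of the two sides is symmetric in $\rho,\sigma$, as in Lemma
\ref{L-3.1}. What we lack is a substitute for the monotonicity of $G$ in its first variable,
which was used in Proposition \ref{P-3.2}.

Another problem is to find all convex $f$ for which $S_f$ decreases under measurements, and all
those for which it decreases under preparations. Corollary \ref{C-4.6} gives a sufficient
condition in each case. Neither is necessary, since an operator convex $f$ need not satisfy
either one.

\end{document}
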